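\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hd{\mathcal{D}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hz{\mathcal{Z}}

\begin{document}

\title{\bf\Large An Ahlswede--Khachatrian theorem for direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is $t$-intersecting if every two of its members share at least $t$ elements. In the direct product setting, the ground set has $p$ parts of sizes $n_1,\ldots,n_p$, and every member has exactly $k_i$ elements in the $i$th part. Frankl found the maximum size of such a family for $t=1$ in 1996. For general $t$, Yao, Cao and Wang recently showed that stars are optimal when $n_i\ge 3ptk_i$ for all $i$, and asked for a complete intersection theorem. We prove such a theorem under the condition $n_i\geq 50k_i$, for all $t$, $p$ and $k_1,\ldots,k_p$: every largest $t$-intersecting family consists of the sets having at least $t+r$ elements in a fixed $(t+2r)$-set, which may meet any number of parts. In the same range we determine the cross $t$-intersecting pairs with the largest product of sizes. As a consequence, for $t\ge 49$ only stars are optimal when $n_i>(t+1)k_i$, and the factor $t+1$ is best possible.
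\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}{k}$ for the family of its $k$-subsets. We abbreviate $F\cup\{x\}$ to $F+x$ and $F\setminus\{x\}$ to $F-x$. Two families $\ha,\hb$ are {\it cross $t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\ha$ and $B\in\hb$. A family $\hf$ is {\it $t$-intersecting} if this holds with $\ha=\hb=\hf$. The sets containing a fixed $t$-set form a {\it $t$-star}.

Erd\H{o}s, Ko and Rado \cite{EKR} showed that $t$-stars are the largest $t$-intersecting subfamilies of $\binom{[n]}{k}$ for large $n$. The exact range $n\ge (t+1)(k-t+1)$ is due to Frankl \cite{F78} for $t\ge15$ and to Wilson \cite{W} in general. Below this range other families are larger, and the full answer is the Complete Intersection Theorem of Ahlswede and Khachatrian.

\begin{thm}[\cite{AK}]\label{thm-AK}
Let $1\le t\le k$ and $n>2k-t$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then
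\[
|\hf|\le\max_{0\le r\le k-t}\left|\left\{F\in\binom{[n]}{k}\colon |F\cap[t+2r]|\ge t+r\right\}\right|.
\]
\end{thm}

Now let $X$ be the disjoint union of parts $X_1,\ldots,X_p$, where $X_i$ is a copy of $[n_i]$. For $F\subset X$ put $F_i=F\cap X_i$. Given positive integers $k_1,\ldots,k_p$, we identify the {\it direct product} $\prod_{i}\binom{[n_i]}{k_i}$ with
\[
\hh=\{F\subset X\colon |F_i|=k_i,\ i=1,2,\ldots,p\}.
\]
Frankl settled the case $t=1$ for $\hh$ by an eigenvalue argument.

\begin{thm}[\cite{F96}]
Suppose that $n_i\ge 2k_i$ for all $i$. If $\hf\subset\hh$ is $1$-intersecting, then $|\hf|\le |\hh|\max_i k_i/n_i$.
\end{thm}

The largest $1$-intersecting subfamilies of $\hh$ with no common element were found by Kwan, Sudakov and Vieira \cite{KSV} for large parts, and by Wang, Wu and Zhang \cite{WWZ} whenever $n_i>2k_i$ for all $i$.

Much less is known for $t\ge2$. The case $k_1=\cdots=k_p=1$, $n_1=\cdots=n_p$ was solved in \cite{AK98,FT}. Ahlswede, Aydinian and Khachatrian \cite{AAK} treated a different condition, in which any two members must share $t_i$ elements of $X_i$ for some $i$. For $t$-intersecting families in a general direct product, Yao, Lv and Wang \cite{YLW} proved that stars are optimal if $n_i>2(t+1)pk_i^2$. Yao, Cao and Wang improved this as follows.

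\begin{thm}[\cite{YCW}]\label{thm-YCW}
Suppose that $1\le t\le\sum_i k_i$ and $n_i\ge3ptk_i$ for all $i$. Then every largest $t$-intersecting subfamily of $\hh$ is a $t$-star.
\end{thm}

Their theorem also covers unions of several direct products. They left the following problem open, and we consider it for a single direct product.

\begin{problem}[\cite{YCW}]\label{prob}
Find the sharp conditions on the part sizes under which stars are optimal. More generally, prove a complete intersection theorem for direct products.
\end{problem}

The candidates for the extremal families are the following. Call $T\subset X$ {\it admissible} if $m_i:=|T_i|\le k_i$ for all $i$. For such a set and $r\ge0$, let
\[
\hh(T,r)=\{F\in\hh\colon |T\setminus F|\le r\},
\]
so that
\[
|\hh(T,r)|=\sum_{d_1+\cdots+d_p\le r}\ \prod_{i=1}^p\binom{m_i}{d_i}\binom{n_i-m_i}{k_i-m_i+d_i}.
\]
If $|T|=t+r+r'$, then $\hh(T,r)$ and $\hh(T,r')$ are cross $t$-intersecting. When $T$ is admissible and $|T|=t+2r$, we call $\hh(T,r)$ a {\it Frankl family}. Let $M$ be the largest size of a Frankl family. Thus $M$ is the maximum of the last sum over all $r\ge0$ and $0\le m_i\le k_i$ with $\sum_i m_i=t+2r$.

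Our main result gives the theorem asked for in Problem \ref{prob} as soon as each $n_i/k_i$ is at least an absolute constant. The condition involves neither $t$ nor $p$.

\begin{thm}\label{thm-1}
Let $1\le t\le\sum_ik_i$ and $n_i\ge50k_i$, $i=1,2,\ldots,p$. If $\hf\subset\hh$ is $t$-intersecting, then
\[
|\hf|\le M.
\]
Equality holds only if $\hf$ is a Frankl family.
\end{thm}

Every value of $r$ occurs in this range, already for $p=1$. Since $|A\setminus B|$ is the distance in the Cartesian product of the Johnson graphs $J(n_i,k_i)$, Theorem \ref{thm-1} also describes the largest sets of each diameter in that graph. On the way we prove a cross-intersecting version. For $k_1=\cdots=k_p=1$ its conclusion is the one conjectured by Pach and Tardos \cite[Conjecture 3]{PT}.

\begin{thm}\label{thm-2}
Under the assumptions of Theorem \ref{thm-1}, let $\ha,\hb\subset\hh$ be cross $t$-intersecting with $|\ha||\hb|$ as large as possible. Then $\ha=\hh(T,r)$ and $\hb=\hh(T,r')$, where $T$ is admissible, $|T|=t+r+r'$ and $|r-r'|\le1$.
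\end{thm}

Theorem \ref{thm-1} also removes the dependence on $p$ from Theorem \ref{thm-YCW}.

\begin{cor}\label{cor}
Let $1\le t\le\sum_ik_i$. If $n_i>(t+1)k_i$ and $n_i\ge50k_i$ for all $i$, then every largest $t$-intersecting subfamily of $\hh$ is a $t$-star.
\end{cor}

For $t\ge49$ the second condition is redundant, and the factor $t+1$ cannot be lowered. Indeed, suppose that $p\ge t+2$ and $n_i=qk_i$ for all $i$, where $1<q\le t+1$. A $t$-star has at most $q^{-t}|\hh|$ members. If $T$ consists of $t+2$ elements from distinct parts, then
\[
|\hh(T,1)|=q^{-t-2}\bigl(1+(t+2)(q-1)\bigr)|\hh|\ge q^{-t}|\hh|.
\]
We have not optimized the constant $50$. Our argument does not reach $n_i\ge2k_i$, and Problem \ref{prob} is not settled here when some ratio $n_i/k_i$ lies between $2$ and $50$.

{\bf Brief proof outline.}
Shifting between different parts does not preserve $\hh$, so we work with pairs of families, for which more modifications are available. An optimal pair depends only on a set $T$, its kernel. We show that each $u\in T$ lies in almost all members of the larger family. This step follows an idea of Pach and Tardos \cite[Lemma 9]{PT}, which they attribute in its first form to Moon. Suppose next that two members meeting in exactly $t$ elements of $T$ both miss $u$. Trading their common elements for $u$, in whichever parts they lie, shows that many members miss $u$, a contradiction. This trade plays the role of the pushing-pulling method \cite{AK99}, and it yields Theorem \ref{thm-2}.

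Theorem \ref{thm-1} does not follow directly, because a pair with $r'=r-1$ may have product much larger than $M^2$ (an example with product above $M^2$ appears in \cite{PT}). We therefore repeat the argument for $(|\ha|-a)(|\hb|-a)$, with $a$ chosen to exclude such pairs. Theorem \ref{thm-2} supplies the estimates needed in this second round.

Section 2 introduces the weights, the kernel and the shifting that we use. Section 3 determines the optimal pairs and proves Theorem \ref{thm-2}. Theorem \ref{thm-1} and Corollary \ref{cor} are proved in Section 4. From now on, $1\le t\le\sum_ik_i$ and $n_i\ge50k_i$ for all $i$.

\section{Weights, the kernel and the shifting method}

For a given $T\subset X$ we always write $m_i=|T_i|$ and $c_i=k_i-m_i+1$. Let $T$ be admissible. The {\it weight} of $D\subset T$ is
\[
w(D)=|\{F\in\hh\colon T\setminus F=D\}|=\prod_{i=1}^p\binom{n_i-m_i}{k_i-m_i+|D_i|}>0,
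\]
and the weight of a subfamily of $2^T$ is the sum of the weights of its members. For $0\le d\le m_i$ define
\[
\gamma_i(d)=\frac{n_i-k_i-d}{c_i+d}\quad\mbox{and}\quad\varphi_i(d)=(m_i-d)\gamma_i(d).
\]
The function $\gamma_i$ is decreasing. For $v\in T_i\setminus D$ we have $c_i+|D_i|\le k_i$, so
\begin{equation}\label{eq-ratio}
\frac{w(D+v)}{w(D)}=\gamma_i(|D_i|)>\frac{n_i}{k_i}-2\ge48.
\end{equation}
Let $L_j$ be the total weight of the $j$-subsets of $T$. Then
\begin{equation}\label{eq-layer}
(j+1)L_{j+1}=\sum_{|D|=j}\ \sum_{v\in T\setminus D}w(D+v)=\sum_{|D|=j}w(D)\sum_{i=1}^p\varphi_i(|D_i|).
\end{equation}
For $x\in T_i$ we also have
\begin{equation}\label{eq-delete}
|\hh(T-x,r)|=\sum_{\substack{|D|\le r\\ x\notin D}}\bigl(w(D)+w(D+x)\bigr)=\sum_{\substack{|D|\le r\\ x\notin D}}w(D)\,\frac{n_i-m_i+1}{c_i+|D_i|}.
\end{equation}

\begin{lem}\label{lem-ball}
Let $T$ be admissible and put $V_r=|\hh(T,r)|$.
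\begin{itemize}
\item[{\rm(i)}] If $0\le 2r<|T|-t$, then $V_r\le 2M/49$.
\item[{\rm(ii)}] If $1\le r<|T|$, then $V_r^2>V_{r-1}V_{r+1}$.
\item[{\rm(iii)}] Suppose that $|T|=t+2r$, $r\ge1$ and $V_r=M$. Then, with $q=\min_in_i/k_i$,
\[
r(r+1)L_{r+1}\le(t+r)(t+r-1)L_r\quad\mbox{and}\quad r(q-3)<t-1.
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), note that $\hh(T-x,r)\subset\hh(T',r)$ for any $(t+2r)$-subset $T'$ of $T-x$. Hence $|\hh(T-x,r)|\le M$. Average \eqref{eq-delete} over $x\in T$. Each $D$ with $|D|\le r$ misses at least half of $T$, so \eqref{eq-ratio} gives $M\ge49V_r/2$.

For (ii), the sequence $(L_j)$ is the convolution of the positive log-concave sequences $\binom{m_i}{d}\binom{n_i-m_i}{k_i-m_i+d}$, $0\le d\le m_i$. It is therefore log-concave, and
\[
V_r^2-V_{r-1}V_{r+1}=L_0L_r+\sum_{h=1}^r(L_hL_r-L_{h-1}L_{r+1})>0.
\]

For (iii), take distinct $x,y\in T$ and pass from $\hh(T,r)$ to the Frankl family $\hh(T-x-y,r-1)$. We gain the weight of the $(r+1)$-sets containing $x$ and $y$, and lose the weight of the $r$-sets missing both. The gain is at most the loss, and summing over $x,y$ gives the first inequality. The second follows from it, since $(r+1)L_{r+1}>(t+r)(q-2)L_r$ by \eqref{eq-ratio} and \eqref{eq-layer}.
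\end{proof}

Let $Y\subset X$. We call $(\ha,\hb)$ a {\it $Y$-pair} if $\ha,\hb\subset\hh$ and $|A\cap B\cap Y|\ge t$ for all $A\in\ha$, $B\in\hb$. It is {\it saturated} if both families are non-empty and neither can be enlarged without losing this property. The {\it kernel} of a saturated $Y$-pair is the union of all the sets $A\cap B\cap Y$ that have size exactly $t$.

\begin{lem}\label{lem-kernel}
A saturated $Y$-pair with kernel $T$ is a saturated $T$-pair.
\end{lem}

\begin{proof}
Suppose that $|A\cap B\cap T|<t$ for some $A\in\ha$, $B\in\hb$, and choose them with $|A\cap B|$ minimal. There is an element $u\in(A\cap B\cap Y)\setminus T$. Take $v\notin A\cup B$ in the part of $u$. Since $u$ is outside the kernel, saturation gives $A-u+v\in\ha$. This contradicts minimality. Hence $(\ha,\hb)$ is a $T$-pair, and it is saturated because every $T$-pair is a $Y$-pair.
\end{proof}

For distinct elements $x,y$, the {\it shift} $S_{x,y}$ acts on a family by replacing each member $F$ with $y\in F$, $x\notin F$ by $F-y+x$, unless this set is already a member. It preserves size, and applied to both families it preserves the cross $t$-intersecting property (see \cite{F87}). A family $\hf\subset\hh$ is {\it shifted} if it is fixed by $S_{x,y}$ whenever $x<y$ lie in the same part. Finitely many such shifts turn any subfamily of $\hh$ into a shifted one.

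Let $K$ be the set consisting of the first $k_i$ elements of $X_i$ for every $i$. The next lemma uses the exchange behind the generating set method \cite{AK}; see \cite{AAK,WWZ,YCW} for its use in direct products.

\begin{lem}\label{lem-shift}
If $\hf\subset\hh$ is a shifted $t$-intersecting family of the maximum size, then $(\hf,\hf)$ is a $K$-pair.
\end{lem}

\begin{proof}
The $X$-pair $(\hf,\hf)$ is saturated. By Lemma \ref{lem-kernel} it suffices to show that its kernel $T$ lies in $K$. Suppose that the largest element $\ell$ of some $T_i$ exceeds $k_i$, and regard $[\ell]$ as a subset of $X_i$. Call $A,B\in\hf$ partners if $|A\cap B|=t$ and $\ell\in A\cap B$. Let $\hg\ne\emptyset$ be the family of members having a partner. Partners satisfy $[\ell]\subset A\cup B$, since otherwise shifting $\ell$ to an uncovered element would reduce their intersection. In particular $\ell<2k_i$.

For $j\in[\ell-1]$, form $\hf^{(j)}$ from $\hf$ by deleting the members of $\hg$ that contain $j$ and adding all the sets
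\[
A-\ell+v,\qquad A\in\hg,\quad j\notin A,\quad v\in X_i\setminus(A\cup[\ell]).
\]
No two partners both miss $j$, so $\hf^{(j)}$ is $t$-intersecting. The added sets are not in $\hf$ by Lemma \ref{lem-kernel}, as $v\notin T$.

Put $d=|[\ell]\setminus A|\ge1$. For each of $d$ values of $j$, the set $A\in\hg$ produces $n_i-k_i-d$ new sets. Each of these determines $d$ and is produced at most $k_i-\ell+d+1\le d$ times. For the other $\ell-1-d$ values of $j$, the set $A$ is deleted. Therefore
\[
\sum_{j=1}^{\ell-1}\bigl(|\hf^{(j)}|-|\hf|\bigr)\ge|\hg|(n_i-k_i-\ell+1)>0,
\]
contradicting the maximality of $|\hf|$.
\end{proof}

\section{Structures of optimal pairs}

In this section $(Y,a)$ is either $(X,0)$ or $(K,2M/49)$. A $Y$-pair is {\it optimal} if it maximizes $(|\ha|-a)(|\hb|-a)$ among the $Y$-pairs with $|\ha|,|\hb|>a$. Our aim is the following lemma.

\begin{lem}\label{lem-main}
For both choices of $(Y,a)$, every optimal pair has the form $(\hh(T,r),\hh(T,r'))$, where $T$ is admissible and $|T|=t+r+r'$.
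\end{lem}

We first prove the estimates common to the two choices, and then treat each choice in its own subsection.

Fix an optimal pair $(\ha,\hb)$ with $\alpha:=|\ha|\ge\beta:=|\hb|$. It is saturated; let $T$ be its kernel. Some Frankl family of size $M$ is defined by a subset of $K$, so $(\alpha-a)(\beta-a)\ge(M-a)^2$. With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq-size}
\alpha\ge M\quad\mbox{and}\quad\alpha\beta\ge\Bigl(a+\sqrt{(\alpha-a)(\beta-a)}\Bigr)^2\ge M^2.
\end{equation}
Let $P$ denote the largest product of the sizes of two cross $t$-intersecting subfamilies of $\hh$.

\subsection{Estimates common to both cases}

\begin{lem}\label{lem-exchange}
Let $g>1$ and $y,y'>0$. Suppose that there is a $Y$-pair with sizes at least $\alpha+gy$ and $\beta-y'$, and another with sizes at least $\alpha-y$ and $\beta+gy'$. Then $y\ge\frac{47}{49}\bigl(1-\frac1g\bigr)\alpha$.
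\end{lem}

\begin{proof}
Put $x=y/(\alpha-a)$ and $x'=y'/(\beta-a)$. Then $(1+gx)(1-x')\le1$: this is trivial if $x'\ge1$, and follows from optimality otherwise. Likewise $(1+gx')(1-x)\le1$. Hence $z=\min\{x,x'\}>0$ satisfies $(1+gz)(1-z)\le1$, that is, $z\ge1-1/g$. Finally, $\alpha-a\ge47\alpha/49$ by \eqref{eq-size}.
\end{proof}

For $u\in T_i$ define
\[
\ha^u=\ha\cup\{A-u+v\colon u\in A\in\ha,\ v\in X_i\setminus A\},
\]
and define $\hb^u$ in the same way.

\begin{lem}\label{lem-degree}
Each $u\in T$ is missed by at most $\alpha/16$ members of $\ha$.
\end{lem}

\begin{proof}
Let $u\in T_i$. Consider all $(A,B)\in\ha\times\hb$ with $|A\cap B\cap Y|=t$ and $u\in A\cap B$. Let $\ha_u$ and $\hb_u$ consist of the sets $A$ and $B$ that occur. Both are non-empty, by the definition of $T$. Moreover, $(\ha^u,\hb\setminus\hb_u)$ and $(\ha\setminus\ha_u,\hb^u)$ are $Y$-pairs.

For $(A,B)$ as above there are at least $48k_i$ elements $v\in X_i\setminus(A\cup B)$, and each gives a set $A-u+v\notin\ha$. Any one set arises from at most $k_i$ choices of $(A,v)$. Thus $|\ha^u|\ge\alpha+48|\ha_u|$, and similarly $|\hb^u|\ge\beta+48|\hb_u|$. Lemma \ref{lem-exchange} gives $|\ha_u|\ge\frac{47}{49}\cdot\frac{47}{48}\alpha>\frac{15}{16}\alpha$, and all members of $\ha_u$ contain $u$.
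\end{proof}

A sharper bound is needed when $m_i$ is close to $k_i$. Call an index $i$ {\it good} if $1\le m_i\le k_i$ and the average of $|T_i\setminus F|$ is at most $m_ic_i/(17k_i)$, both over $F\in\ha$ and over $F\in\hb$. These averages are then at most $\min\{m_i,c_i\}/17$.

\begin{lem}\label{lem-good}
If $m_i\ge1$ and $Pk_i/n_i\le\alpha\beta/22$, then $i$ is good.
\end{lem}

\begin{proof}
We omit the index $i$ from $n_i,k_i,m_i,c_i$. Lemma \ref{lem-degree} gives $15m/16\le k$, so $n-m\ge21n/22$. Put $d(F)=|T_i\setminus F|$. Then $c+d(F)=|F_i\setminus T|+1$ is at least $1$, and it is at most $k$ if $F$ meets $T_i$.

Let $u\in T_i$. A member $A\ni u$ of $\ha$ produces $n-k-d(A)$ sets $A-u+v$ with $v\in X_i\setminus(A\cup T)$. Each of them determines $d(A)$ and is produced at most $c+d(A)$ times. Counting also $A$ itself, we get
\[
|\ha^u|\ge\sum_{u\in A\in\ha}\frac{n-m+1}{c+d(A)}.
\]
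Let $\xi$ be the proportion of members of $\hb$ that miss $u$. These members and $\ha^u$ are cross $t$-intersecting, so $\xi\beta|\ha^u|\le P$. It follows that
\begin{equation}\label{eq-xi}
\xi\cdot\frac1\alpha\sum_{u\in A\in\ha}\frac1{c+d(A)}\le\frac1{21k}.
\end{equation}
The same holds with $\ha$ and $\hb$ interchanged. By \eqref{eq-xi} and Lemma \ref{lem-degree}, $\xi\le16/315<1/16$. So $u$ lies in at least $15/16$ of the members of each family.

Let $\bar d$ be the larger of the averages of $d(F)$ over $\ha$ and over $\hb$. By the Cauchy--Schwarz inequality, the factor multiplying $\xi$ in \eqref{eq-xi} is at least $(15/16)^2/(c+\bar d)$. Hence $\xi\le(c+\bar d)/(18k)$, and the same bound holds for the proportion in $\ha$. Summing over $u\in T_i$ yields
\[
(18k-m)\bar d\le mc.
\]
If $c\le0$, this forces $\bar d=0$, contradicting $c+\bar d\ge1$. Thus $m\le k$ and $\bar d\le mc/(17k)$.
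\end{proof}

For the rest of this subsection assume that $T$ is admissible. Put
\[
s=|T|-t,\qquad\hd=\{T\setminus A\colon A\in\ha\},\qquad\hd'=\{T\setminus B\colon B\in\hb\}.
\]
By Lemma \ref{lem-kernel} we have $w(\hd)=\alpha$, $w(\hd')=\beta$ and
\begin{equation}\label{eq-sat}
\hd=\{D\subset T\colon|D\cup D'|\le s\mbox{ for all }D'\in\hd'\},
\end{equation}
together with the symmetric identity for $\hd'$. Conversely, any two subfamilies of $2^T$ whose cross unions have size at most $s$ define a $Y$-pair, whose sizes are their weights.

A set $Z$ is {\it critical} for $u\in T$ if $|Z|=s$ and $Z=D\cup D'$ for some $D\in\hd$, $D'\in\hd'$ with $u\in D\cap D'$. We call $u$ {\it loose} if it has a critical set. From \eqref{eq-sat} we obtain
\begin{equation}\label{eq-swap}
D\in\hd,\quad v\in D\mbox{ is not loose},\quad x\in T\setminus D\quad\Longrightarrow\quad D-v+x\in\hd.
\end{equation}
Indeed, $|(D-v+x)\cup D'|>s$ would force $|D\cup D'|=s$ and $v\in D'$.

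\begin{lem}\label{lem-loose}
Let $u\in T_i$ be loose. Suppose that $u\in U\subset T$, and that $T\setminus Z\subset U$ for every critical set $Z$ for $u$. Then some critical set $Z$ for $u$ satisfies
\[
\sum_{j=1}^p\varphi_j(|Z_j|)\le\frac{11}{10}\gamma_i(0)\bigl(|U|-t\bigr).
\]
\end{lem}

\begin{proof}
Suppose not. Consider all $(D,D')\in\hd\times\hd'$ with $|D\cup D'|=s$ and $u\in D\cap D'$. Let $\he$ and $\he'$ consist of the sets $D$ and $D'$ that occur. For each $D\in\he$ fix one such $D'$, put $Z=D\cup D'$, and form the sets
\[
E=D-u+v,\qquad v\in T\setminus Z.
\]
They are not in $\hd$, because $E\cup D'=Z+v$. If $|E\cup D''|>s$ for some $D''\in\hd'$, then $|D\cup D''|=s$ and $u\in D''$, so $D''\in\he'$. Hence all the sets $E$ can be added to $\hd$ once $\he'$ is removed from $\hd'$.

For $v\in T_j\setminus Z$, \eqref{eq-ratio} gives
\[
w(E)\ge\frac{w(D+v)}{\gamma_i(0)}\ge\frac{\gamma_j(|Z_j|)}{\gamma_i(0)}\,w(D).
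\]
Thus the sets formed from $D$ have total weight at least $w(D)\sum_j\varphi_j(|Z_j|)/\gamma_i(0)$. Given $E$, the pair $(D,v)$ is determined by $v\in E\cap U$, and
\[
|E\cap U|=|D\cap U|\le|Z\cap U|=|U|-t.
\]
So the new sets have total weight at least $\frac{11}{10}w(\he)$. The same construction applies to $\he'$. Lemma \ref{lem-exchange} now gives $w(\he)\ge\frac{47}{49}\cdot\frac{\alpha}{11}>\frac{\alpha}{16}$. Every member of $\he$ contains $u$, so this contradicts Lemma \ref{lem-degree}.
\end{proof}

\begin{lem}\label{lem-key}
Suppose that $T$ is admissible, and that $i$ is good whenever $T_i$ contains a loose element. Then no element is loose, and $(\ha,\hb)=(\hh(T,r),\hh(T,r'))$ with $r+r'=s$.
\end{lem}

\begin{proof}
Suppose that there are loose elements, so that $s\ge1$. Choose a loose $u\in T_i$ for which $\Gamma:=\gamma_i(0)$ is minimal. For $D\in\hd$ with $u\notin D$, put
\[
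\nu(D)=\frac{w(D+u)}{\Gamma\alpha}=\frac{\gamma_i(|D_i|)}{\Gamma}\cdot\frac{w(D)}{\alpha}\le\frac{w(D)}{\alpha}.
\]
Put $\nu(D)=0$ for all other $D\subset T$, and let $e_j=\sum_D\nu(D)|D_j|$.

Since $n_i-k_i\ge49c_i$, we have
\[
\frac{\gamma_i(d)}{\Gamma}\ge1-\frac d{n_i-k_i}-\frac d{c_i}\ge1-\frac{50d}{49c_i}.
\]
As $i$ is good, this and Lemma \ref{lem-degree} give $\sum_D\nu(D)\ge\frac{15}{16}-\frac{50}{49\cdot17}>\frac78$. The sets with $|D|<s/2$ contribute at most $2/49$ to this sum, by Lemma \ref{lem-ball}(i) and \eqref{eq-size}. Since $\frac78-\frac2{49}>\frac56$, we obtain
\begin{equation}\label{eq-lower}
\sum_{j=1}^pe_j\ge\frac{5s}{12}.
\end{equation}

\begin{claim}\label{claim}
For every $j\in[p]$ and every integer $0\le z\le m_j$,
\[
e_j\le\frac z4+\frac{\varphi_j(z)}{7\Gamma}.
\]
\end{claim}

\begin{proof}
We omit the index $j$ from $n_j,k_j,m_j,c_j$. Lemma \ref{lem-degree} gives $e_j\le m/16$, which settles the case $z=m$. Let $z<m$, so that $c+z\le k$, and put
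\[
\psi=\frac{(m-z)(n-k)}{\Gamma(c+z)}.
\]
Since $\varphi_j(z)/\Gamma\ge48\psi/49$, it is enough to prove $e_j\le z/4+\psi/8$.

{\bf Case 1.} $T_j$ contains a loose element.

The choice of $u$ gives $(n-k)/c\ge\Gamma$. Hence $\psi\ge(m-z)c/k\ge mc/k-z$. As $j$ is good, $e_j\le mc/(17k)\le(z+\psi)/17$.

{\bf Case 2.} $T_j$ contains no loose element.

Then $j\ne i$. Fix $v\in T_j$. If $D\in\hd$ contains $v$ but not $u$, then $E=D-v+u$ belongs to $\hd$ by \eqref{eq-swap}. As $D+u=E+v$, \eqref{eq-ratio} yields
\[
(c+|D_j|-1)\,w(D+u)\le(n-k)\,w(E).
\]
The sets $E$ are distinct and contain $u$, so their total weight is at most $\alpha/16$. Summing over $D$ and then over $v$, we get
\begin{equation}\label{eq-moment}
\sum_D\nu(D)|D_j|(c+|D_j|-1)\le\frac{m(n-k)}{16\Gamma}.
\end{equation}
For every integer $d\ge0$,
\[
d-\frac{2d(c+d-1)}{c+z}=\frac{d(z+2-c-2d)}{c+z}\le\frac{3z}{16}.
\]
Indeed, if the middle expression is positive, then $z\ge2$ and it is at most $d(z+1-2d)/(z+1)\le(z+1)/8\le 3z/16$. Together with \eqref{eq-moment} and $\sum_D\nu(D)\le1$, this gives
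\[
e_j\le\frac{3z}{16}+\frac{m(n-k)}{8\Gamma(c+z)}.
\]
Adding $1-z/m$ times this inequality to $z/m$ times the inequality $e_j\le m/16$, we obtain $e_j\le z/4+\psi/8$.
\end{proof}

Let $Z$ be the critical set given by Lemma \ref{lem-loose} with $U=T$. Apply Claim \ref{claim} with $z=|Z_j|$ and sum over $j$. We get
\[
\sum_{j=1}^pe_j\le\frac s4+\frac{11s}{70}<\frac{5s}{12},
\]
contradicting \eqref{eq-lower}. So no element is loose.

By \eqref{eq-sat} and \eqref{eq-swap}, $\hd$ is closed under taking subsets and under exchanging one element. Hence it consists of all subsets of $T$ of size at most some $r$. The same holds for $\hd'$ with some $r'$. As $s<|T|$, \eqref{eq-sat} gives $r+r'=s$.
\end{proof}

\subsection{The case of $(Y,a)=(X,0)$}

Here $P=\alpha\beta$. By Lemma \ref{lem-good}, every $i$ with $m_i\ge1$ is good. In particular $T$ is admissible, and Lemma \ref{lem-key} proves Lemma \ref{lem-main} in this case. If $r\ge r'+2$, then replacing $(r,r')$ by $(r-1,r'+1)$ increases the product, by Lemma \ref{lem-ball}(ii); this last step is as in \cite[Theorem 4]{PT}. Theorem \ref{thm-2} is proved.

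For the second case we need to know when $P$ can be much larger than $M^2$.

\begin{lem}\label{lem-gap}
Suppose that $P>9M^2/4$. Then there is a non-empty $J\subset[p]$ such that, with
\[
N=\max_{j\in J}(n_j-k_j+1)\quad\mbox{and}\quad\sigma=\sum_{j\in J}k_j-t,
\]
we have $\sigma\ge1$ and
\begin{itemize}
\item[{\rm(i)}] $Pk_i/n_i\le M^2/22$ and $n_i/k_i>2N$ for every $i\notin J$;
\item[{\rm(ii)}] $\sum_{j\in J}k_j(n_j-k_j)\ge\sigma N^2/2$.
\end{itemize}
\end{lem}

\begin{proof}
Since $P>M^2$, the optimal pair of this subsection is $\ha=\hh(T,r+1)$, $\hb=\hh(T,r)$ with $|T|=t+2r+1$.

Suppose that $m_i\ge1$. For $x\in T_i$, the family $\hh(T-x,r)$ is a Frankl family. Average \eqref{eq-delete} over $x\in T_i$, and apply Jensen's inequality to the convex function $d\mapsto(1-d/m_i)/(c_i+d)$. Since $i$ is good, we obtain
\begin{equation}\label{eq-minus}
M\ge\frac89\cdot\frac{n_i-m_i+1}{c_i}\,\beta.
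\end{equation}
Suppose that $m_i<k_i$. For $y\in X_i\setminus T$, the Frankl family $\hh(T+y,r+1)$ includes all members of $\ha$ that contain $y$. Averaging over $y$ gives
\begin{equation}\label{eq-plus}
M\ge\frac{k_i-m_i}{n_i-m_i}\,\alpha.
\end{equation}
If $0<m_i<k_i$ for some $i$, the two inequalities give $M^2\ge\frac89\cdot\frac{c_i-1}{c_i}P\ge\frac49P$, a contradiction. Hence $m_i\in\{0,k_i\}$ for every $i$.

Let $J=\{j\colon m_j=k_j\}$. Then $\sigma=2r+1$ and $N\ge50$, and \eqref{eq-minus} gives $M\ge8N\beta/9$. For $i\notin J$, multiplying by \eqref{eq-plus} yields $M^2\ge\frac89NPk_i/n_i$. This implies both parts of (i). Moreover,
\[
\frac\alpha\beta=\frac P{\beta^2}>\frac{16}9N^2>N^2+1,
\]
so $L_{r+1}=\alpha-\beta\ge N^2L_r$. By \eqref{eq-layer}, $(r+1)L_{r+1}\le L_r\sum_{j\in J}k_j(n_j-k_j)$, and (ii) follows.
\end{proof}

\subsection{The case of $(Y,a)=(K,2M/49)$}

Let $(\ha,\hb)$ now be optimal for this choice. Its kernel $T\subset K$ is admissible. If $P\le9M^2/4$, then \eqref{eq-size} gives $Pk_i/n_i\le9\alpha\beta/200<\alpha\beta/22$ for all $i$, and we are done by Lemmas \ref{lem-good} and \ref{lem-key}.

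So assume that $P>9M^2/4$, and take $J$, $N$ and $\sigma$ from Lemma \ref{lem-gap}. By Lemma \ref{lem-gap}(i), \eqref{eq-size} and Lemma \ref{lem-good}, every $i\notin J$ with $m_i\ge1$ is good. In view of Lemma \ref{lem-key}, the following claim finishes the proof of Lemma \ref{lem-main}.

\begin{claim}
The set $U=\bigcup_{j\in J}T_j$ contains no loose element.
\end{claim}

\begin{proof}
Suppose that $u\in T_j$ is loose, where $j\in J$. Let $Z=D\cup D'$ be any critical set for $u$, with $D\in\hd$, $D'\in\hd'$ and $u\in D\cap D'$.

We first show that $T\setminus Z\subset U$. Otherwise there is $v\in T_i\setminus Z$ with $i\notin J$. For every $E\subset T-u-v$, \eqref{eq-ratio} and Lemma \ref{lem-gap}(i) give
\[
\frac{w(E+v)}{w(E)}>2N-2>n_j-k_j\ge\frac{w(E+u)}{w(E)}.
\]
Apply $S_{v,u}$ to both $\hd$ and $\hd'$. This amounts to applying $S_{u,v}$ to the complements in $T$, so cross unions still have size at most $s$. Every set that moves gains weight. The set $D$ does move, since $D-u+v\notin\hd$. This contradicts optimality.

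Thus $T\setminus Z$ is a $t$-subset of $\bigcup_{h\in J}K_h$, and so it contains $K_h$ for all but at most $\sigma$ indices $h\in J$. For these indices $m_h=k_h$ and $Z_h=\emptyset$, whence $\varphi_h(|Z_h|)=k_h(n_h-k_h)$. Also $k_h(n_h-k_h)\le N^2/49$ for every $h\in J$. By Lemma \ref{lem-gap}(ii),
\[
\sum_{h=1}^p\varphi_h(|Z_h|)\ge\Bigl(\frac12-\frac1{49}\Bigr)\sigma N^2>\frac{11}{10}N\sigma\ge\frac{11}{10}\gamma_j(0)\bigl(|U|-t\bigr).
\]
This holds for every critical set for $u$, contradicting Lemma \ref{lem-loose}.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}

\begin{proof}[Proof of the inequality]
Take $(Y,a)=(K,2M/49)$. By Lemma \ref{lem-main}, an optimal pair is $(\hh(T,r),\hh(T,r'))$ with $|T|=t+r+r'$. If $r\ne r'$, then the smaller family has size at most $a$ by Lemma \ref{lem-ball}(i), which is excluded. So every optimal pair consists of two copies of one Frankl family, and the optimal value is $(M-a)^2$.

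Let $\hf_0\subset\hh$ be a $t$-intersecting family of the maximum size. Then $|\hf_0|\ge M>a$. Shifts inside the parts turn $\hf_0$ into a shifted $t$-intersecting family $\hf$ of the same size. By Lemma \ref{lem-shift}, $(\hf,\hf)$ is a $K$-pair. Hence $(|\hf|-a)^2\le(M-a)^2$, and $|\hf_0|=|\hf|=M$.
\end{proof}

\begin{proof}[Proof of the extremal structures]
The pair $(\hf,\hf)$ above is optimal, so $\hf$ is a Frankl family. It remains to undo the shifts, for which we use the usual connectivity argument (cf.\ \cite{AK,PT,YCW}). Let $\hg\subset\hh$ be $t$-intersecting, let $x,y$ lie in one part, and suppose that $S_{x,y}(\hg)=\hh(T,r)$ is a Frankl family of size $M$. We show that $\hg$ is a Frankl family.

We may assume that the shift moves some set, which forces $x\in T$ and $y\notin T$. Put $W=T-x$ and
\[
\hz=\{Z\subset X-x-y\colon Z+x\in\hh,\ |W\setminus Z|=r\}.
\]
For $Z\in\hz$, exactly one of $Z+x$ and $Z+y$ lies in $\hg$. Colour $Z$ by $x$ or $y$ accordingly. On all other sets, $\hg$ agrees with both $\hh(W+x,r)$ and $\hh(W+y,r)$. So it suffices to show that only one colour is used.

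Since $\hg$ is $t$-intersecting, two members of $\hz$ meeting in exactly $t-1$ elements have the same colour. Suppose that $Z,Z'\in\hz$ satisfy $W\setminus Z=W\setminus Z'=D$. Let $D'$ be any $r$-subset of $W\setminus D$; one exists because $|W|=t+2r-1$. As $T$ is admissible and $n_i\ge50k_i$, there is $Z''\in\hz$ with $W\setminus Z''=D'$ and with $Z''\setminus W$ disjoint from $Z\cup Z'$. Then $|Z\cap Z''|=|Z'\cap Z''|=t-1$.

Consequently the colour of $Z$ depends only on $W\setminus Z$, and disjoint $r$-subsets of $W$ give the same colour. If $r=0$ we are done. If $r\ge1$, then $t\ge2$ by Lemma \ref{lem-ball}(iii), so $|W|\ge2r+1$. The Kneser graph on the $r$-subsets of $W$ is then connected, and again only one colour is used. Going back through the shifts, we conclude that $\hf_0$ is a Frankl family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm-1}, a largest family is a Frankl family $\hh(T,r)$. Suppose that $r\ge1$. Lemma \ref{lem-ball}(iii) gives $47r<t-1$ and $r(t-2)<t-1$. Hence $r=1$, and the same lemma gives $2L_2\le t(t+1)L_1$.

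Take distinct $x,y\in T$ with $y\in T_j$. If $x\notin T_j$, then $w(\{x,y\})/w(\{x\})=\gamma_j(0)>t$. If $x\in T_j$, then $n_j\ge(t+1)k_j+1$ shows that this ratio is
\[
\gamma_j(1)=\frac{n_j-k_j-1}{k_j-m_j+2}\ge t,
\]
with strict inequality unless $m_j=2$. Since $|T|=t+2\ge3$, at least one of these ratios exceeds $t$. Now \eqref{eq-layer} yields $2L_2>t(t+1)L_1$, a contradiction. Thus $r=0$, and the family is a $t$-star.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} R. Ahlswede, H. Aydinian and L.H. Khachatrian, The intersection theorem for direct products, European J. Combin. 19 (1998), 649--661.

\bibitem{AK} R. Ahlswede and L.H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.

\bibitem{AK98} R. Ahlswede and L.H. Khachatrian, The diametric theorem in Hamming spaces---optimal anticodes, Adv. in Appl. Math. 20 (1998), 429--449.

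\bibitem{AK99} R. Ahlswede and L.H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, Combinatorica 19 (1999), 1--15.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{F78} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: Combinatorics (Keszthely, 1976), North-Holland, 1978, 365--375.

\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, Cambridge Univ. Press, 1987, 81--110.

\bibitem{F96} P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct products, European J. Combin. 17 (1996), 727--730.

\bibitem{FT} P. Frankl and N. Tokushige, The Erd\H{o}s--Ko--Rado theorem for integer sequences, Combinatorica 19 (1999), 55--63.

\bibitem{KSV} M. Kwan, B. Sudakov and P. Vieira, Non-trivially intersecting multi-part families, J. Combin. Theory Ser. A 156 (2018), 44--60.

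\bibitem{PT} J. Pach and G. Tardos, Cross-intersecting families of vectors, Graphs Combin. 31 (2015), 477--495; arXiv:1405.2805.

\bibitem{WWZ} J. Wang, B. Wu and H. Zhang, Non-trivial intersecting families for direct products, arXiv:2610.29044.

\bibitem{W} R.M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984), 247--257.

\bibitem{YCW} T. Yao, M. Cao and K. Wang, On Erd\H{o}s--Ko--Rado and Hilton--Milner theorems for direct products, arXiv:2608.02272.

\bibitem{YLW} T. Yao, B. Lv and K. Wang, Extremal $t$-intersecting families for direct products, Discrete Math. 345 (2022); arXiv:2003.13877.

\end{thebibliography}

\end{document}
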